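\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Wobbly bundles and non-free curves]{Wobbly bundles and non-free rational curves on moduli spaces of stable bundles}
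\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the moduli space of stable bundles of rank $r$, with fixed determinant of degree prime to $r$, on a curve of genus $g$. For $g>r^2/4$, we prove that a bundle is very stable if and only if every rational curve of $N$ passing through it is free. In higher rank, this criterion was previously available only under an additional hypothesis on the bundle.

For every $g\geq 2$, we also determine the stable base loci of all non-negative twists of the tangent bundle of $N$. For $g>r^2/4$, each of them is swept out by rational curves on which the twist is not nef. These curves arise as quasimaps, that is, from Higgs bundles on the product of the curve with $\BP^1$. The main step is to show that they have no base points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
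Let $X$ be a smooth projective curve of genus $g\geq2$, and let $N$ be the moduli space of stable bundles on $X$ of rank $r\geq 2$ with a fixed determinant of degree prime to $r$. There are two natural ways for a point of $N$ to be special.

The first comes from the Hitchin system. A bundle $E$ is \textit{very stable} if it has no non-zero nilpotent Higgs field $E\to E\otimes\omega_X$, and \textit{wobbly} otherwise. The notion is due to Drinfeld and Laumon \cite{La}. The wobbly locus is where Hecke eigensheaves acquire their singularities, see \cite{DP}.

The second makes sense on any Fano manifold. A rational curve $f\colon\BP^1\to N$ is \textit{free} if $f^*T_N$ is nef. All rational curves through a very general point are free \cite[II.3.11]{Ko}. A priori, the points that lie on non-free curves are only known to be contained in a countable union of proper subvarieties.

The problem we consider is whether these two loci coincide. Pal \cite[Theorem 1.1]{Pal} states that a bundle is wobbly if and only if it lies on a non-free rational curve, provided that it satisfies an additional condition, denoted there by $(**)$. We prove the equivalence for every bundle on every curve of genus $g>r^2/4$. In each rank this leaves finitely many genera, which we do not settle. In all genera, we prove the version in which curves are replaced by symmetric tensors.

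\subsection{Results}

\subsubsection{Rational curves}
Throughout the article, we put
\[\rho:=\lfloor r^2/4\rfloor .\]

\begin{thm}\label{main}
Assume $g>r^2/4$. For $E\in N$, the following are equivalent:
\begin{itemize}
\item[(a)] $E$ is very stable;
\item[(b)] $f^*T_N$ is nef for every map $f\colon C\to N$ from a smooth projective curve whose image contains $E$;
\item[(c)] every rational curve through $E$ is free.
\end{itemize}
\end{thm}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are elementary and hold in every genus. The content of the theorem is the construction of a non-free curve through a prescribed wobbly bundle, however special it may be.

\subsubsection{Twists of the tangent bundle}
Let $\Theta$ be the ample generator of $\Pic(N)$. A covector $\phi\in T_E^*N$ is a traceless Higgs field on $E$. If $\phi$ is non-zero and nilpotent, then $\lambda\mapsto(E,\lambda\phi)$ extends to a map from $\BP^1$ to the moduli space of stable Higgs bundles. We call the $\Theta$-degree of this map the \textit{height} of $\phi$ and denote it by $w(E,\phi)$. It is a positive integer. If $\phi$ is not nilpotent, we put $w(E,\phi)=\infty$. Let
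\[w(E):=\min_{\phi\neq0}w(E,\phi),\]
so that $E$ is very stable exactly when $w(E)=\infty$.

Let $t\in\BQ_{\geq0}$. A non-zero covector $\phi\in T_E^*N$ is a \textit{base covector} of $T_N\langle t\Theta\rangle$ if all sections of
\[\Sym^mT_N\otimes\Theta^{mt},\qquad m>0,\quad mt\in\BZ,\]
vanish at $\phi$. We say that $T_N\langle t\Theta\rangle$ is \textit{semiample at $E$} if there are no base covectors over $E$.

\begin{thm}\label{base}
Let $g\geq2$ and $t\in\BQ_{\geq0}$. A non-zero covector $\phi\in T_E^*N$ is a base covector of $T_N\langle t\Theta\rangle$ if and only if $t<1/w(E,\phi)$.
\end{thm}

In large genus, every base covector is accounted for by a projective space of the smallest possible degree.

\begin{thm}\label{linear}
Assume $g>r^2/4$. Let $E\in N$, and let $\phi\neq0$ be a nilpotent Higgs field on $E$. There exist a finite morphism $f\colon\BP^{g-\rho}\to N$, a point $o\in\BP^{g-\rho}$ and a line subbundle $\CO(1)\subset f^*\Omega_N$, such that
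\[f(o)=E,\qquad \CO(1)_o=\BC\phi,\qquad f^*\Theta\cong\CO(w(E,\phi)).\]
\end{thm}

Theorem \ref{main} is the case $t=0$ of the following consequence.

\begin{cor}\label{twisted}
Assume $g>r^2/4$. For $E\in N$ and $t\in\BQ_{\geq0}$, the following are equivalent:
\begin{itemize}
\item[(a)] $t\geq1/w(E)$;
\item[(b)] $T_N\langle t\Theta\rangle$ is semiample at $E$;
\item[(c)] $T_N\langle t\Theta\rangle$ is nef on every curve through $E$;
\item[(d)] $T_N\langle t\Theta\rangle$ is nef on every rational curve through $E$.
\end{itemize}
\end{cor}

\subsection{Plan of the paper}
In Section \ref{higgs}, we recall the moduli space of Higgs bundles and prove Theorem \ref{base}. In Section \ref{quasimaps}, we express a non-free curve as a Higgs bundle on $X\times\BP^1$ and construct a linear family of such objects through a given pair $(E,\phi)$. They define only quasimaps to $N$, because the underlying bundle may be unstable on some fibres. Section \ref{basepoints} bounds the locus where this happens. It is the only place where the size of $g$ matters. The proofs are completed in Section \ref{proofs}.

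\subsection{Relation to other work}
The closest work is \cite{Pal}. The wobbly locus in rank two is described in \cite{PP}. The study of curves in $N$ through bundles on a product of curves is classical, see for example \cite{Sun}. We use the language of quasimaps and base points from \cite{CKM}, in the form given to it for Higgs sheaves on a product in \cite{Ne}.

Limits of $(E,\lambda\phi)$ as $\lambda\to\infty$ were used to study very stable bundles in \cite{PPN,PN,HH}. The proof of Theorem \ref{base} is a weight computation of Hilbert--Mumford type for the scaling action, whose quotients were considered in \cite{Ha}. The regluing of Section \ref{regluing} is the flow of Hitchin's quadratic Hamiltonians \cite{Hi2} on the nilpotent cone. Lemma \ref{rank} is a variant of the argument by which Landesman and Litt \cite{LL} bound the instability of isomonodromic deformations, and the threshold $r^2/4$ has the same origin as theirs.

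\subsection{Further directions}
We do not know whether Theorem \ref{main} holds for $g\leq r^2/4$. Some bound on the genus is necessary for our construction: in Section \ref{example}, we give an example of rank $3g+1$ in which its base points cannot be avoided.

\subsection{Notation and conventions}
The ground field is $\BC$. Curves are smooth, projective and connected. We write $\End_0$ for the sheaf of traceless endomorphisms, and $\BP(V)$ for the space of lines in $V$. We put $1/\infty=0$.

The twist $T_N\langle t\Theta\rangle$ is \textit{nef on} a curve $f\colon C\to N$ if, for every finite cover $C'\to C$ with induced map $f'\colon C'\to N$, every line subbundle $A\subset f'^*\Omega_N$ satisfies $\deg A\leq t\deg f'^*\Theta$.

\section{Moduli spaces of Higgs bundles}\label{higgs}

\subsection{Stable Higgs bundles}
Fix a line bundle $L$ on $X$ of degree prime to $r$. The moduli space $N$ of stable bundles of rank $r$ and determinant $L$ is a smooth projective variety of dimension $n=(r^2-1)(g-1)$. It carries a universal bundle, and $\Pic(N)=\BZ\Theta$ by \cite{DN}.

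A Higgs bundle $(E,\phi)$ is \textit{stable} if every non-zero proper $\phi$-invariant subbundle has smaller slope than $E$. Let $M$ be the moduli space of stable Higgs bundles of rank $r$ with $\det E\cong L$ and $\tr\phi=0$. The group $\BC^*$ acts on it by $\lambda\cdot(E,\phi)=(E,\lambda\phi)$. We need the following standard facts.

\begin{itemize}
\item[(i)] The space $M$ is a smooth quasi-projective variety and carries a universal family. The Hitchin map
\[h\colon M\to\bigoplus_{i=2}^rH^0(X,\omega_X^i),\qquad (E,\phi)\mapsto(\tr\phi^i)_i,\]
is proper \cite{Hi1,Ni}. In particular, the nilpotent cone $h^{-1}(0)$ is projective.
\item[(ii)] The open subset of $M$ on which $E$ is stable is $T^*N$. Its complement has codimension at least two, see \cite[Theorem II.6]{Fa}, and \cite[Proposition 7.1]{Hi1} for $g=r=2$.
\end{itemize}

\subsection{The theta line bundle}
By (ii), we have
\[\Pic(M)=\Pic(T^*N)=\Pic(N).\]
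We denote the generator again by $\Theta$. An ample line bundle on $M$ restricts to an ample line bundle on $N$, so it is a positive power of $\Theta$. Thus $\Theta$ is ample on $M$, and some positive power of it is globally generated. By (ii) again,
\begin{equation}\label{sections}
H^0(M,\Theta^k)=H^0(T^*N,\Theta^k)=\bigoplus_{m\geq0}H^0(N,\Sym^mT_N\otimes\Theta^k).
\end{equation}
Elements of the $m$-th summand are said to have \textit{type} $(m,k)$. The zero locus in $M$ of a section of type $(m,k)$ is $\BC^*$-invariant. Indeed, by (ii) it is the closure of its intersection with $T^*N$.

\begin{defn}\label{height}
Let $E\in N$, and let $\phi\neq0$ be a nilpotent Higgs field on $E$. Since $h^{-1}(0)$ is projective, the map $\lambda\mapsto(E,\lambda\phi)$ extends to a morphism
\[\gamma\colon\BP^1\to h^{-1}(0).\]
We define $w(E,\phi):=\deg\gamma^*\Theta$. It is positive, because $\gamma$ is not constant.
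\end{defn}

\begin{lemma}\label{weights}
In the setting of Definition \ref{height}, let $w=w(E,\phi)$.
\begin{itemize}
\item[(a)] If a section of type $(m,k)$ does not vanish at $(E,\phi)$, then $m\leq kw$.
\item[(b)] For some $k>0$, there is a section of type $(kw,k)$ that vanishes neither at $(E,\phi)$ nor at $\gamma(\infty)$.
\end{itemize}
\end{lemma}

\textit{Proof.} A non-zero vector $e\in\Theta_E$ trivialises $\gamma^*\Theta$ over $\BA^1$. Since $\deg\gamma^*\Theta=w$, this trivialising section has a zero of order $w$ at $\infty$. A section $\sigma$ of type $(m,k)$ pulls back to
\[\gamma^*\sigma=c\,\lambda^me^k,\]
where $c\neq0$ exactly when $\sigma(E,\phi)\neq0$. If $c\neq0$, the order of $\gamma^*\sigma$ at $\infty$ is $kw-m$. This gives (a).

For (b), choose $k>0$ and a section of $\Theta^k$ that does not vanish at $\gamma(\infty)$. One of its components in (\ref{sections}) does not vanish there either. For that component, $c\neq0$ and $m=kw$. \qed

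\subsection{Proof of Theorem \ref{base}}
Choose $l>0$ and $\theta\in H^0(N,\Theta^l)$ with $\theta(E)\neq0$. Suppose that $\sigma$ is a section of type $(m,k)$, with $m>0$, that does not vanish at $(E,\phi)$. For every rational $t\geq k/m$, there are integers $a>0$ and $b\geq0$ with $ak+bl=tam$. The section $\sigma^a\theta^b$ then shows that $\phi$ is not a base covector of $T_N\langle t\Theta\rangle$.

If $\phi$ is not nilpotent, we take for $\sigma$ a homogeneous coordinate of $h$ that is non-zero at $(E,\phi)$. It has type $(i,0)$, so $\phi$ is not a base covector for any $t\geq0$.

If $\phi$ is nilpotent of height $w$, we take the section of Lemma \ref{weights}(b), and find that $\phi$ is not a base covector for $t\geq1/w$. For $t<1/w$, it is a base covector by Lemma \ref{weights}(a). \qed

\section{Quasimaps}\label{quasimaps}

\subsection{Higgs bundles on $X\times C$}
Let $f\colon C\to N$ be a map from a curve, and let $\CE$ be the corresponding bundle on $X\times C$.

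\begin{lemma}\label{product}
For a line bundle $A$ on $C$, there is a natural identification
\[\Hom(A,f^*\Omega_N)=H^0\bigl(X\times C,\End_0\CE\otimes(\omega_X\boxtimes A^{-1})\bigr).\]
If $\deg A>0$, every Higgs field $\Phi$ on the right-hand side is nilpotent. Consequently, if $f^*T_N$ is not nef, then all bundles in the image of $f$ are wobbly.
\end{lemma}

\textit{Proof.} For a stable bundle $E$, we have $H^1(\End_0E\otimes\omega_X)=0$. Base change therefore gives $f^*\Omega_N=p_{C*}(\End_0\CE\otimes p_X^*\omega_X)$, and the identification follows from the projection formula. The trace of $\Phi^i$ lies in $H^0(\omega_X^i)\otimes H^0(A^{-i})$, which is zero if $\deg A>0$.

If $f^*T_N$ is not nef, then after a finite cover of $C$ there is a line subbundle $A\subset f^*\Omega_N$ of positive degree. The associated field $\Phi$ is nilpotent and is non-zero on each fibre $X\times\{c\}$. \qed
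\\

To produce a non-free curve, we therefore look for a bundle on $X\times\BP^1$ with a Higgs field valued in $\omega_X\boxtimes\CO(-1)$. It is easier to start with a weaker object. A bundle on $X\times C$ whose restriction to a general fibre lies in $N$ defines a \textit{quasimap} from $C$ to $N$. The points of $C$ over which the bundle is unstable are its \textit{base points}.

The pair $(E,\phi)$ already provides such a quasimap, namely the degeneration of $E$ to the underlying bundle of $\gamma(\infty)$. This quasimap is constant outside one base point. We will deform it while retaining the Higgs field.

\subsection{Regluing}\label{regluing}
Fix a cover $X=U_0\cup U_1$ by two affine open sets, and let
\[H:=H^1(X,\omega_X^{-1}),\qquad \dim H=3g-3.\]
We choose \v Cech representatives linearly,
\[H\to H^0(U_0\cap U_1,\omega_X^{-1}),\qquad u\mapsto\tilde u.\]

\begin{defn}
Let $y=(E,\phi)\in h^{-1}(0)$ and $u\in H$. Let $E^u$ be the bundle obtained by gluing $E_{|U_0}$ and $E_{|U_1}$ along the automorphism
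\[\exp(\tilde u\phi)=\sum_{j=0}^{r-1}\frac{(\tilde u\phi)^j}{j!}\]
of $E_{|U_0\cap U_1}$. This automorphism commutes with $\phi$, so $\phi$ defines a nilpotent Higgs field on $E^u$. We put $y^u:=(E^u,\phi)$.
\end{defn}

\begin{lemma}\label{flow}
Regluing has the following properties.
\begin{itemize}
\item[(a)] The Higgs bundle $y^u$ lies in $h^{-1}(0)\subset M$.
\item[(b)] For $\lambda\in\BC^*$, we have $(\lambda\cdot y)^u=\lambda\cdot(y^{\lambda u})$.
\item[(c)] If $S$ is a variety and $y\colon S\to h^{-1}(0)$ is a morphism, then $(s,u)\mapsto y(s)^u$ is a morphism $S\times H\to M$.
\item[(d)] At a point of $S\times H$ with image $(E',\phi')$, the Kodaira--Spencer map of the underlying family of bundles restricts on $H$, up to sign, to
\[H^1(\phi')\colon H^1(X,\omega_X^{-1})\to H^1(X,\End E').\]
\end{itemize}
\end{lemma}

\textit{Proof.} The gluing map is unipotent, so $\det E^u\cong\det E$. An invariant subbundle $F'\subset E^u$ is given by $\phi$-invariant subbundles $F_i\subset E_{|U_i}$ that are identified by $\exp(\tilde u\phi)$ on the overlap. By invariance, this means that $F_0=F_1$ there. Hence the $F_i$ also glue to an invariant subbundle $F\subset E$. The gluing map is unipotent on $F$, so $\det F'\cong\det F$. Therefore $y^u$ is stable, which proves (a).

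In (b), both sides are glued by $\exp(\lambda\tilde u\phi)$ and carry the field $\lambda\phi$. For (c), we pull the universal family back to $X\times S\times H$ and reglue it by the same formula, which is polynomial in $u$. Finally, if $\epsilon^2=0$, then
\[\exp\bigl((\tilde u+\epsilon\tilde v)\phi\bigr)=\exp(\tilde u\phi)(1+\epsilon\tilde v\phi).\]
Thus the deformation in the direction $v\in H$ is represented by the cocycle $\tilde v\phi$, which proves (d). \qed

\subsection{A linear family}\label{family}
Let $E\in N$, let $\phi\neq0$ be a nilpotent Higgs field on $E$, and let $\gamma$ be as in Definition \ref{height}. Consider the morphism
\[y\colon\BA^1\to h^{-1}(0),\qquad y(s):=\gamma(1/s).\]
It satisfies $y(\lambda s)=\lambda^{-1}\cdot y(s)$. We put $V:=\BC\oplus H$ and define
\[\Psi\colon V\to M,\qquad \Psi(s,u):=y(s)^u.\]
Then $\Psi(1,0)=(E,\phi)$ and $\Psi(0,0)=\gamma(\infty)$. By Lemma \ref{flow}(b),
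\begin{equation}\label{homogeneous}
\Psi(\lambda s,\lambda u)=\bigl(\lambda^{-1}\cdot y(s)\bigr)^{\lambda u}=\lambda^{-1}\cdot\Psi(s,u).
\end{equation}
In particular, the locus
\[\Sigma:=\Psi^{-1}(M\setminus T^*N)\subset V,\]
on which the underlying bundle is unstable, is a closed cone. Let
\[P:=\BP(V)\setminus\BP(\Sigma),\qquad o:=[1:0]\in P.\]
Each line of $\BP(V)$ through $o$ gives a quasimap, whose base points are its points of intersection with $\BP(\Sigma)$.

\begin{prop}\label{descent}
The map $\Psi$ induces a morphism $f\colon P\to N$ and a line subbundle $\CO_P(1)\subset f^*\Omega_N$, such that $f(o)=E$ and $\CO_P(1)_o=\BC\phi$. For some $k>0$, we have
\[f^*\Theta^k\cong\CO_P\bigl(k\,w(E,\phi)\bigr).\]
\end{prop}

\textit{Proof.} On $V\setminus(\Sigma\cup\{0\})$, the map $\Psi$ takes values in $T^*N$. By (\ref{homogeneous}), its projection to $N$ is invariant under scaling, so it descends to a morphism $f\colon P\to N$. The Higgs field is homogeneous of degree $-1$, so it descends to a section
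\[\Phi\in H^0\bigl(P,f^*\Omega_N\otimes\CO_P(-1)\bigr).\]
At $o$, the image of $\Phi\colon\CO_P(1)\to f^*\Omega_N$ is $\BC\phi$.

Let $w=w(E,\phi)$, and let $\sigma$ be the section of type $(kw,k)$ from Lemma \ref{weights}(b). The zero locus of $\Psi^*\sigma$ is closed and $\BC^*$-invariant in $V$, and it does not contain the origin. Hence it is empty. Evaluating $\sigma$ on $\Phi$, we obtain a nowhere vanishing section of $f^*\Theta^k\otimes\CO_P(-kw)$. This proves the last claim. Since $kw>0$, it also shows that $\Phi$ vanishes nowhere. \qed

\section{Base points}\label{basepoints}

\subsection{Bundles with negative slopes}

\begin{lemma}\label{rank}
Let $B$ be a vector bundle on $X$ all of whose non-zero subsheaves have negative degree. For every non-zero map $\beta\colon\omega_X^{-1}\to B$, the induced map
\[H^1(\beta)\colon H^1(X,\omega_X^{-1})\to H^1(X,B)\]
has rank at least $g+1-\rk B$.
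\end{lemma}

\textit{Proof.} Let $A\subset B$ be the saturation of the image of $\beta$, and write $\deg A=-a$, where $a\geq1$. The quotient $A/\omega_X^{-1}$ is a torsion sheaf, so $H^1(\omega_X^{-1})\to H^1(A)$ is surjective. By Riemann--Roch, $h^1(A)=a+g-1$. Since $H^0(B)=0$, the kernel of $H^1(A)\to H^1(B)$ is $H^0(B/A)$. Therefore
\begin{equation}\label{rankformula}
\rk H^1(\beta)=a+g-1-h^0(B/A).
\end{equation}

Let $G\subset B/A$ be the subsheaf generated by global sections. Its preimage in $B$ is non-zero and has degree $\deg G-a$. By hypothesis, $\deg G\leq a-1$. Choosing $\rk G$ generically independent sections, we obtain an injection $\CO_X^{\rk G}\to G$, whose cokernel has length $\deg G$. Hence
\[h^0(B/A)=h^0(G)\leq\rk G+\deg G\leq(\rk B-1)+(a-1).\]
Substituting this into (\ref{rankformula}) proves the lemma. \qed

\subsection{Codimension of the unstable locus}

\begin{prop}\label{codimension}
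Let $S$ be a smooth variety, and let $y\colon S\to h^{-1}(0)$ be a morphism. The closed subset of $S\times H$ on which the underlying bundle of $y(s)^u$ is not stable has codimension at least $g+1-\rho$.
\end{prop}

\textit{Proof.} Let $Z$ be an irreducible component of this subset, with its reduced structure. As rank and degree are coprime, the bundles parametrised by $Z$ are not semistable. Over a smooth dense open subset $Z^\circ\subset Z$, their maximal destabilising subbundles form a flat family \cite[Theorem 2.3.2]{HL}.

Take $z\in Z^\circ$. Let $(E',\phi')$ be the corresponding Higgs bundle, $F\subset E'$ the maximal destabilising subbundle of $E'$, and $Q=E'/F$. Consider the composition
\[\kappa\colon T_z(S\times H)\to H^1(X,\End E')\to H^1(X,F^\vee\otimes Q),\]
in which the first arrow is the Kodaira--Spencer map. The class $\kappa(v)$ is the obstruction to deforming $F$ together with $E'$ in the direction $v$. It vanishes for $v\in T_zZ^\circ$, and so
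\[\codim Z\geq\rk\kappa.\]

By Lemma \ref{flow}(d), the restriction of $\kappa$ to $H$ is $\pm H^1(\beta)$, where
\[\beta\colon\omega_X^{-1}\to F^\vee\otimes Q\]
is induced by $\phi'$. The Higgs bundle $(E',\phi')$ is stable by Lemma \ref{flow}(a), whereas $\mu(F)>\mu(E')$. Hence $F$ is not $\phi'$-invariant, which means that $\beta\neq0$.

The bundle $F$ is semistable, and its slope exceeds the slopes of all Harder--Narasimhan factors of $Q$. In characteristic zero, tensor products of semistable bundles are semistable. Thus $F^\vee\otimes Q$ is an iterated extension of semistable bundles of negative slope, and all its non-zero subsheaves have negative degree. Its rank is $\rk F\cdot(r-\rk F)\leq\rho$. Lemma \ref{rank} now gives $\rk\kappa\geq g+1-\rho$. \qed

\subsection{An example in large rank}\label{example}
We show that $\Sigma$ can be a hypersurface when $r=3g+1$. This subsection is not used in the proofs.

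Let $A$ be a stable bundle of degree $-1$. An extension of $\CO_X^m$ by $A$ is stable if and only if its $m$ classes in $H^1(A)$ are linearly independent. Indeed, a destabilising subbundle must have non-negative degree. It then meets $A$ trivially and maps isomorphically onto a summand of $\CO_X^m$ over which the extension splits. Conversely, such a summand destabilises.

Since $h^1(\CO_X(-p))=g\geq2$ for a point $p\in X$, there is a stable extension
\[0\to\CO_X(-p)\to A\to\CO_X^2\to0.\]
We have $h^0(A^\vee)\geq2$, so Riemann--Roch gives
\[m:=h^1(A)=3g-2,\qquad h^0(A\otimes\omega_X)\geq m.\]
Let $E$ be the extension of $\CO_X^m$ by $A$ defined by an isomorphism $e\colon\BC^m\to H^1(A)$. It is stable of rank $3g+1$ and degree $-1$. Choose a map $\CO_X^m\to A\otimes\omega_X$ that is injective on global sections, and let $\phi$ be the resulting square-zero Higgs field on $E$.

The subbundles of $A\oplus\CO_X^m$ of non-negative degree are summands of $\CO_X^m$, and no non-zero summand is $\phi$-invariant. Hence $(A\oplus\CO_X^m,\phi)$ is stable and is equal to $\gamma(\infty)$. It follows that the underlying bundle of $\Psi(s,u)$ is the extension with class
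\[se\pm u\cup\phi\in\Hom(\BC^m,H^1(A)).\]
Thus $\Sigma$ is the zero locus of the determinant of this square matrix, and every line in $\BP(V)$ meets $\BP(\Sigma)$.

\section{Rational curves}\label{proofs}

\subsection{Proof of Theorem \ref{linear}}
The assumption $g>r^2/4$ says that $g-\rho\geq1$. We apply Proposition \ref{codimension} to the morphism $y\colon\BA^1\to h^{-1}(0)$ of Section \ref{family}. It shows that $\BP(\Sigma)$ has codimension at least $g-\rho+1$ in $\BP(V)=\BP^{3g-3}$.

The point $o$ does not lie on $\BP(\Sigma)$. The projection of $\BP(\Sigma)$ from $o$ is therefore a closed subset of $\BP^{3g-4}$ of codimension at least $g-\rho$, and a general linear subspace of dimension $g-\rho-1$ avoids it. Hence there is a linear subspace
\[o\in\BP^{g-\rho}\subset P.\]
We restrict the morphism and the line subbundle of Proposition \ref{descent} to it. Since $\Pic(\BP^{g-\rho})$ is torsion-free, we obtain $f^*\Theta\cong\CO(w(E,\phi))$. This line bundle is ample, so $f$ is finite. \qed

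\subsection{Proof of Corollary \ref{twisted} and Theorem \ref{main}}
We refer to the conditions of Corollary \ref{twisted}. The equivalence of (a) and (b) is Theorem \ref{base}.

Assume (b). Let $f\colon C\to N$ be a map with $f(c)=E$, and let $A\subset f^*\Omega_N$ be a line subbundle. Some section of type $(m,mt)$, with $m>0$, does not vanish on $A_c$. It induces a non-zero section of $A^{-m}\otimes f^*\Theta^{mt}$, and so $\deg A\leq t\deg f^*\Theta$. The same argument applies to every finite cover of $C$. This proves (c), which clearly implies (d).

Assume that (a) fails. Then there is a non-zero nilpotent field $\phi$ on $E$ whose height $w$ satisfies $tw<1$. We restrict the morphism of Theorem \ref{linear} to a line through $o$. This gives a rational curve through $E$ of $\Theta$-degree $w$, on which $\Omega_N$ has a line subbundle of degree $1>tw$. Hence (d) fails.

Theorem \ref{main} follows by taking $t=0$. \qed

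\subsection{Consequences}
The purity of the wobbly locus was announced by Drinfeld, see \cite[Remarque 3.6]{La} and \cite[Theorem 1.2]{Pal}. We include a short argument for it, so that the next statement is independent of \cite{Pal}.

\begin{cor}
If $g>r^2/4$, the union of all non-free rational curves in $N$ is closed and of pure codimension one.
\end{cor}

\textit{Proof.} By Theorem \ref{main}, this union is the wobbly locus. The target of $h$ has dimension $\sum_{i=2}^r(2i-1)(g-1)=n$. In a local trivialisation of $T^*N$, the map $h$ is therefore given by $n$ homogeneous polynomials in the $n$ fibre coordinates. The wobbly locus is the zero set of their resultant. The resultant is not identically zero, because very stable bundles form a dense open subset of $N$ \cite{La}. \qed

\begin{cor}
If $g\geq\rho$, every irreducible component of the nilpotent cone $h^{-1}(0)$ contains a Higgs bundle whose underlying bundle is stable.
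\end{cor}

\textit{Proof.} Take a point $y$ that lies on the given component and on no other. The image of the map $H\to h^{-1}(0)$, $u\mapsto y^u$, is irreducible and contains $y$, so it lies in that component. By Proposition \ref{codimension}, with $S$ a point, the underlying bundle of $y^u$ is stable for general $u$. \qed

\end{document}
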